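# Rigorous Construction of Wigner Glasses in Low Density Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that dilute mixtures of screened charges form a Wigner glass, but they can test its stability only for limited times and sizes. Here we prove that, at any density, suitable three-dimensional mixtures of finitely many species of repulsive Yukawa particles have exponentially many amorphous states. At low temperature $T$ these states neither flow, crystallize nor demix for a time $e^{\Delta/T}$, where $\Delta$ does not depend on system size. The mixtures are obtained by spreading the amplitudes of the usual binary model. An arbitrarily small spread suffices to arrest any inherent structure of that model.

---

A glass is an amorphous arrangement of particles that survives thermal motion for a very long time. Showing that a given Hamiltonian has such states is difficult. The thermal energy is extensive while the barriers are local, and in a large sample one weak spot may start a rearrangement that spreads everywhere.

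The question is especially natural for dilute charged colloids, whose cages are formed by soft repulsion alone [1]. Zaccarelli, Andreev, Sciortino and Reichman [2] simulated a binary Yukawa mixture at one density, with up to $10^4$ particles. They found two-step relaxation with no sign of crystallization or demixing during their runs, and concluded that a stable Wigner glass exists. Later simulations examined activated dynamics [3] and, in two dimensions, the yielding of Wigner glasses with polydisperse pair amplitudes [4].

On the theoretical side, mode-coupling theory gives an approximate glass line [5], but it assumes that the system stays amorphous. Exact solutions for particle glasses require infinite dimension [6]. Crystals can be eliminated by adding three- and four-body forces [7]. Very stable glasses can also be prepared numerically by letting particle properties adjust and then freezing them [8], which is the idea closest to ours. We know of no proof that a Yukawa system has a long-lived amorphous state in the thermodynamic limit.

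This work has two aims. The first is to show that every well-spaced configuration can be arrested in a Yukawa mixture, with a barrier and a number of species that do not depend on the number of particles $N$. The second is to deduce that a Wigner glass with extensive configurational entropy exists at every density. The price is that we need many species rather than two.

We use a periodic cubic box, and set the screening length, the mass and $k_B$ to one. The binary model has types $\alpha=1,2$ and pair potential $A_{\alpha\beta}v(r)$, with $v(r)=e^{-r}/r$. Its energy is $U_0$. Any positive amplitudes are allowed, including $A_{11}=0.2$, $A_{22}=3.5$, $A_{12}=0.837$ of Ref. [2].

In the spirit of energy-polydisperse fluids [4,9], we split each type into species. A species has a type $\alpha$, a color $s\in\{1,\dots,J\}$ and digits $k_1,\dots,k_J\in\{0,\dots,M\}$. Two species interact through

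$$V(r)=A_{\alpha\alpha'}\Big[1+\varepsilon\,\frac{k_{s'}+k'_{s}}{2M}\Big]\frac{e^{-r}}{r}.\tag{1}$$

There are $K=2J(M+1)^J$ species, and every amplitude is within a factor $1+\varepsilon$ of its binary value. The total energy is $U$.

We call a configuration $X=\{x_i\}$ *$(a,b)$-uniform* if its points are at least $a$ apart and every point of space is within $b$ of one of them. Particle positions are written $x_i+u_i$, and $\bar u=N^{-1}\sum_i u_i$. A *thermal state at $X$* is a restricted ensemble [10],

$$\mu\propto\exp\Big\{-\frac1T\Big[U(X+u)+\tfrac12|\bar u|^2-h\cdot u\Big]\Big\}\quad\text{on }\ \Omega=\{|u_i|\le\theta_0\text{ for all }i\}.\tag{2}$$

The second term locates the center of mass, and the field $h$ will be exponentially small. These terms and $\Omega$ serve only to draw initial conditions. The motion is unconstrained and governed by $U$ alone.

We consider two dynamics. In Newtonian dynamics the initial velocities are Maxwellian with zero total momentum. In Monte Carlo dynamics, a standard model of colloidal motion, each particle attempts at rate one a step drawn uniformly from a ball of radius $\sqrt T$. The step is accepted by the Metropolis rule.

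**Theorem.** *Fix $a$, $b$ and $A_{\alpha\beta}$. There is an $\varepsilon_*$ with the following property. Let $X$ be $(a,b)$-uniform, with any arrangement of the types, and suppose that either*

*(i) $X$ is a local minimum of $U_0$ and $\varepsilon>0$ is arbitrary, or*

*(ii) $\varepsilon\ge\varepsilon_*$.*

*There are positive constants $J,N_0,\theta_0,c,C$, and for each $0<\theta\le\theta_0$ a temperature $T_0>0$, all independent of $X$ and $N$, for which the following holds. Let $T\le T_0$, $M\ge C/\sqrt T$ and $N\ge N_0$, and put*

$$\tau=e^{\Delta/T},\qquad \Delta=c\,\theta^2 .$$

*Then there are an assignment of colors and digits, and a thermal state at $X$ with $|h_i|\le C\tau^{-100}$, such that:*

*(a) If $N\le\tau^{60}$, then under Newtonian dynamics, with probability at least $1-1/\tau$, no particle moves farther than $\theta$ from its site up to time $\tau$.*

*(b) If $N\ge\tau^{60}$, then under Monte Carlo dynamics the expected fraction of particles that do so is at most $1/\tau$.*

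*(c) In both cases $N^{-1}\sum_i\langle|u_i(t)|^2\rangle\le CT$ for all $t\le\tau$.*

By (c), the mean squared displacement has a plateau up to time $\tau$, and the self correlator obeys $\phi^s(q,t)\ge1-2Cq^2T$ there. Part (b) allows $N\to\infty$ at fixed $T$ and $K$.

We first construct the static state and then treat its dynamics. Below, $c$ and $C$ denote varying positive constants that never depend on $X$, $N$, $T$ or $M$. We extend $X$ periodically and sum over pairs per period. We write $x_{ij}=x_i-x_j=r_{ij}e_{ij}$, and $p_{ij}=p_i-p_j$ for a test displacement $p$.

We begin with three geometric facts. Call a pair *short* if $r_{ij}\le\ell=400b$, and let $\|p\|^2=\sum_{\rm short}|p_{ij}|^2$. For periodic $p$,

$$\sum_{\rm pairs}e^{-r_{ij}/2}|p_{ij}|^2\le C\|p\|^2,\qquad |p_i-\bar p|^2\le C\|p\|^2.\tag{3}$$

For the first bound, join $i$ to $j$ by at most $C(1+r_{ij})$ short pairs along the segment and apply the Cauchy–Schwarz inequality. A given short pair is used by at most $C(1+r)^6$ pairs of length at most $r$, so the resulting sum converges.

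For the second, tile the box with cubes of side between $3b$ and $4b$, and pick one particle in each. Short pairs join these particles into a cubic lattice and attach all other particles to it. The effective resistance between two sites of a periodic cubic lattice is bounded in three dimensions. Hence $|p_{ij}|^2\le C\|p\|^2$ for all $i,j$, and we average over $j$.

The third fact concerns loads, that is, sets of forces on particles. A *stress* $\sigma_{ij}=\sigma_{ji}$ produces the load $(\operatorname{div}\sigma)_i=\sum_j\sigma_{ij}x_{ij}$. A load is *balanced* if its resultant and torque vanish. We claim that a balanced load $f$ in a ball of radius $r\ge1$ can be written as

$$f=\operatorname{div}\sigma,\qquad |\sigma_{ij}|\le Cr^2\sum_k|f_k|,\tag{4}$$

where $\sigma$ is linear in $f$ and lives on short pairs within $\ell$ of the ball.

To see this, let $p$ be any displacement with $|x_{ij}\cdot p_{ij}|\le1$ on those pairs. For each point $y$ of the ball, choose four particles within $b$ of the vertices of a regular tetrahedron of circumradius $100b$ centered at $y$. They form a uniformly nondegenerate tetrahedron, on which $p$ agrees up to $C$ with an infinitesimal rigid motion $P_y$. Every particle within $200b$ of $y$ is tied to all four vertices by short pairs, so $p$ agrees with $P_y$ up to $C$ there too.

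It follows that $|P_y(x)-P_{y'}(x)|\le C(1+|x-y|)$ when $|y-y'|\le b$. Stepping outward from the center, we find that $p$ is within $Cr^2$ of a single rigid motion throughout the ball. A balanced load does no work on a rigid motion, so $|f\cdot p|\le Cr^2\sum_k|f_k|$. Linear duality gives a solution with $\sum|\sigma_{ij}|\le Cr^2\sum_k|f_k|$. The solution of least Euclidean norm is linear in $f$ and satisfies (4).

Summing (4) over pairs, with the same counting as for (3), gives the form that we need:

**(R)** *Suppose each pair $ij$ carries a balanced load of size at most $Be^{-r_{ij}/2}$, acting within $\ell$ of its ends. Then the total load is $\operatorname{div}\sigma$ for a stress on short pairs that is linear in the loads and satisfies $|\sigma_{ij}|\le CB$.*

We next find extra repulsions that exert no net force at $X$ but stiffen every deformation. A pair of amplitude $A$ carries the stress $\sigma_{ij}=Aw(r_{ij})$, where $w=-v'/r>0$. Since $v''/w=(r^2+2r+2)/(r+1)\ge r$, its contribution to the Hessian is at least

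$$\sigma_{ij}\big[r_{ij}(e_{ij}\cdot p_{ij})^2-|p_{ij}|^2\big].\tag{5}$$

The negative term describes buckling under compression. To overcome it we place a self-stress [11] on pairs much longer than the screening length.

Using Gaussian weights like those of meshfree interpolation [12], define

$$\pi_i(y)=\frac{e^{-|y-x_i|^2/2R^2}}{\sum_je^{-|y-x_j|^2/2R^2}},\qquad \omega_{ij}=\int\pi_i\pi_j\,dy .$$

Until $R$ is fixed, constants are also independent of $R$. For large $R$ the denominator lies between $cR^3$ and $CR^3$. Hence $\omega_{ij}$ is bounded above and below by constant multiples of $R^{-3}e^{-r_{ij}^2/4R^2}$.

Let $[\,\cdot\,]$ denote the average over particles with weights $\pi(y)$. Then $R^2\nabla\pi_i=\pi_i(x_i-[x])$, and therefore

$$(\operatorname{div}\omega)_i=\int\pi_i\,(x_i-[x])\,dy=R^2\int\nabla\pi_i\,dy=0.\tag{6}$$

Thus $\omega$ is a positive self-stress, however disordered $X$ may be.

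To bound its stiffness, put $\mathcal D(p)=\sum\omega_{ij}|p_{ij}|^2$. Draw $i$ and $j$ independently from $\pi(y)$, and let $\tilde x=x-[x]$ and $\tilde p=p-[p]$. Then

$$x_{ij}\cdot p_{ij}=(\tilde x_i\cdot\tilde p_i+\tilde x_j\cdot\tilde p_j)-(\tilde x_i\cdot\tilde p_j+\tilde x_j\cdot\tilde p_i).$$

The product of the two parentheses has zero mean. Keeping only the square of the second gives

$$[(x_{ij}\cdot p_{ij})^2]\ge2\operatorname{tr}\big([\tilde x\otimes\tilde x][\tilde p\otimes\tilde p]\big)+2\operatorname{tr}F^2,\qquad F=[\tilde p\otimes\tilde x]=R^2\nabla[p].$$

For any unit vector $e$, the balls of radius $R/2$ around $y\pm Re$ each have weight at least $c$. So $[\tilde x\otimes\tilde x]\ge cR^2$, and the first term is at least $cR^2[|p_{ij}|^2]$. Integration by parts over the box gives $\int\operatorname{tr}F^2=R^4\int(\nabla\cdot[p])^2\ge0$. We obtain the Korn inequality

$$\sum\omega_{ij}r_{ij}^2(e_{ij}\cdot p_{ij})^2\ge cR^2\mathcal D(p).\tag{7}$$

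We also have

$$\sum\omega_{ij}r_{ij}^3|p_{ij}|^2\le CR^3\mathcal D(p).\tag{8}$$

Indeed, average $|p_{ij}|^2\le2|p_{ik}|^2+2|p_{kj}|^2$ over the particles $k$ within $R$ of the midpoint, of which there are at least $cR^3$. Given $i$ and $k$, there are at most $CR^3$ choices of $j$. Finally, $r_{ik}\le r_{ij}/2+R$ implies $r_{ij}^3\omega_{ij}\le CR^3\omega_{ik}$.

By the Cauchy–Schwarz inequality, (7) and (8) give $\sum\omega_{ij}r_{ij}(e_{ij}\cdot p_{ij})^2\ge cR\,\mathcal D(p)$. We now fix $R$ with $cR\ge2$, so that

$$\sum\omega_{ij}\big[r_{ij}(e_{ij}\cdot p_{ij})^2-|p_{ij}|^2\big]\ge\mathcal D(p)\ge c\|p\|^2.\tag{9}$$

We now realize this stress with the potential (1), at first allowing real digits. Given a range $R_1\ge\ell$, color the particles greedily so that any two within $2R_1$ have different colors. This requires a bounded number $J$ of colors, and $N_0$ ensures that the box is large enough. With $d_{is}=\varepsilon k_{is}/2M\in[0,\varepsilon/2]$,

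$$U=U_0+\sum_{i,s}d_{is}W_{is},\qquad W_{is}=\sum_{j\ne i:\,s_j=s}A_{ij}\,v(|x_{ij}+u_{ij}|),$$

where $A_{ij}$ is the binary amplitude of the pair.

Since $\omega$ decays faster than $w$, we can fix $\lambda=c\varepsilon$ so that $2\lambda\omega_{ij}\le\varepsilon A_{ij}w(r_{ij})$ for all pairs. Let $\zeta$ be an adjustable stress on short pairs with $|\zeta_{ij}|\le\kappa\lambda$. Here $\kappa>0$ is a constant smaller than $\omega_{ij}$ on every short pair. Set

$$d_{is_j}=\frac{\lambda\omega_{ij}+\zeta_{ij}}{2A_{ij}w(r_{ij})}\qquad(r_{ij}\le R_1),\tag{10}$$

and set all other $d_{is}$ to zero. This is consistent, because each color occurs at most once within $R_1$ of $i$, and the values lie in $[0,\varepsilon/2]$. Call the resulting energy $U^\zeta$.

The stress added at $X$ is $\lambda\omega+\zeta$ plus a tail. The tail is confined to $r_{ij}>R_1$ and bounded by $\varepsilon A_{ij}w(r_{ij})$. Using (3), (9) and (R), we choose the constants in the following order.

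- Take $\kappa$ so small that $\zeta$ changes the Hessian by at most $\lambda\mathcal D/8$.
- Take $R_1$ so large that the tail changes the Hessian by at most $\lambda\mathcal D/8$, and that its load equals that of a short stress bounded by $\kappa\lambda/4$.
- In case (i), $U_0$ exerts no force and has a nonnegative Hessian. In case (ii), its Hessian is at least $-C\mathcal D$, and its load equals that of a short stress bounded by $C$. Take $\varepsilon_*$ so large that these constants are below $\lambda/4$ and $\kappa\lambda/4$, respectively.

With (5) and (6), this gives

$$\nabla^2U^\zeta(X)[p]\ge\tfrac\lambda2\mathcal D(p),\qquad-\nabla U^\zeta(X)=\operatorname{div}\big(\zeta+S(\zeta)\big),\tag{11}$$

where $S$ is a short stress, continuous in $\zeta$, with $|S_{ij}|\le\kappa\lambda/2$. The third derivatives of the pair potential are bounded by $Ce^{-r}$ for $r\ge a/2$. By (3), we can therefore fix $\theta_0<a/4$ so that $\nabla^2U^\zeta\ge\lambda\mathcal D/4$ throughout $\Omega$. From here on constants may depend on $\varepsilon$.

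Two difficulties remain: the digits must be integers, and thermal motion generates stresses of its own. Both errors are locally small, but their elastic effects could add up over large distances.

We handle the digits by drawing them together with the positions, as in quiet planting [13]. Let $\eta=\varepsilon/2M$ be the spacing of the allowed values. Let $\nu_{is}$ be the distribution with mean $d_{is}$ on the two allowed values adjacent to $d_{is}$. On the allowed values $d'$ and on $u\in\Omega$, consider the joint law

$$\mathbb P\propto\prod_{i,s}\nu_{is}(d'_{is})\,\exp\Big\{-\frac1T\Big[U_{d'}(X+u)-U_{d'}(X)+\tfrac12|\bar u|^2-h\cdot u\Big]\Big\}.\tag{12}$$

Conditioned on the digits, this is exactly the state (2). Summed over them, it has density proportional to $e^{-\Psi/T}$, where $\Psi=\Phi+\frac12|\bar u|^2-h\cdot u$ and

$$\Phi(u)=U^\zeta(X+u)+\sum_{i,s}g_{is}\big(W_{is}(u)-W_{is}(0)\big),$$

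$$g_{is}(z)=-T\ln\sum_{d'}\nu_{is}(d')\,e^{-(d'-d_{is})z/T}.$$

We have $g'(0)=0$, $|g'|\le\eta$ and $|g''|\le\eta^2/4T$. The $g$ terms thus exert no force at $u=0$. By (3), they change the Hessian by at most $C(\eta+\eta^2/T)\|p\|^2$. For $M\ge C/\sqrt T$ it follows that, on $\Omega$ and for every $i$,

$$\nabla^2\Psi[p]\ge c\|p\|^2+|\bar p|^2\ge c|p_i|^2.\tag{13}$$

Choose $h=h(\zeta)$ so that $\langle u\rangle=0$ under $\mathbb P$. The logarithm of the partition function is strictly convex in $h$, and $0$ is interior to $\Omega$. Hence this $h$ exists, is unique and is continuous in $\zeta$.

The Brascamp–Lieb inequality [14] states that $\operatorname{Var}f\le T\langle\nabla f\cdot(\nabla^2\Psi)^{-1}\nabla f\rangle$ for a density $e^{-\Psi/T}$ with $\nabla^2\Psi>0$ on a convex set. By (13), each component of $u_i$ has variance at most $CT$, and this remains true under any further linear tilt. Its cumulant generating function at argument $z$ is therefore at most $CTz^2/2$, which gives

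$$\mathbb P(|u_i|>r)\le6e^{-c_0r^2/T}.\tag{14}$$

We set $\Delta=c_0\theta^2/400$ and $\delta=\tau^{-100}$, so that $\mathbb P(|u_i|>\theta/2)\le6\delta$.

It remains to choose $\zeta$ so that $h$ is negligible. Let $\chi_i$ be a smooth function of $u_i$, equal to one for $|u_i|\le\theta_0/2$ and to zero near $|u_i|=\theta_0$. Integration by parts gives $\langle\chi_i\nabla_i\Psi\rangle=O(\delta)$. Since $u_i$ has no curl, it also gives $\langle\chi_i\chi_j\,u_i\times(\nabla_i-\nabla_j)\Psi\rangle=O(\delta)$.

On $\Omega$ we have $|\nabla_i\Phi|\le C$, so the first identity shows that $h_i$ is bounded. The cutoffs can then be removed at a cost $O(\delta)$. We average the second identity over $j$, and use $\langle u\rangle=0$ and $\sum_j\nabla_j\Phi=0$. The result, uniformly in $N$, is

$$h_i=\langle\nabla_i\Phi\rangle+O(\delta),\qquad\langle u_i\times\nabla_i\Phi\rangle=O(\delta).\tag{15}$$

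Because $\Phi$ depends only on distances, $-\nabla_i\Phi=\sum_jf_{ij}$, where $f_{ij}=-f_{ji}$ is parallel to $x_{ij}+u_{ij}$. Define

$$\varphi_{ij}=\langle f_{ij}\rangle-f_{ij}(0),\qquad m_{ij}=\langle u_i\times f_{ij}\rangle.$$

By (14) and $|g'(z)|\le C|z|$, both are bounded by $C\sqrt T\,e^{-r_{ij}}$. The thermal force $\varphi_{ij}$ need not be parallel to $x_{ij}$. However, averaging $(x_{ij}+u_{ij})\times f_{ij}=0$ and using (15) gives

$$x_{ij}\times\varphi_{ij}+m_{ij}+m_{ji}=0,\qquad\sum_jm_{ij}=O(\delta).\tag{16}$$

This permits a discrete version of the usual symmetrization of a stress tensor [15]. On the tetrahedron around $x_i$, fix a load $\mathcal T_im$ that is linear in $m$ and has zero resultant, torque $m$ and size at most $C|m|$. To each pair assign the load consisting of $\varphi_{ij}$ at $i$, $-\varphi_{ij}$ at $j$, and $\mathcal T_im_{ij}+\mathcal T_jm_{ji}$.

This load is balanced by the first relation in (16). By the second, the added terms cancel up to $O(\delta)$ in the sum over pairs. Hence (R) and (11) give

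$$-\langle\nabla\Phi\rangle=\operatorname{div}\big(\zeta+S(\zeta)+S'(\zeta)\big)+O(\delta),$$

where $S'$ is a short stress, continuous in $\zeta$, with $|S'_{ij}|\le C\sqrt T$.

For small $T$, the map $\zeta\mapsto-S(\zeta)-S'(\zeta)$ sends the cube $|\zeta_{ij}|\le\kappa\lambda$ into itself. By Brouwer's theorem it has a fixed point. There, (15) gives $|h_i|\le C\delta$. This completes the static construction.

We now turn to the dynamics, starting from (12). Consider first the Newtonian case, with $N\le\tau^{60}$. The flow conserves the digits, the energy, $\bar u$ and phase-space volume. The remaining factor $e^{h\cdot u/T}$ varies over $\Omega$ by at most a factor $e^{CN\delta/T}\le2$. So, at each time, the trajectories that have not yet left $\Omega$ have at most twice the initial phase-space density.

The first particle to reach $|u_i|=\theta$ either starts beyond $\theta/2$ or travels a distance $\theta/2$ in the region $|u_i|>\theta/2$. Positions and velocities are initially independent. The probability of such an event before time $\tau$ is therefore at most

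$$\sum_i\mathbb P(|u_i|>\theta/2)\Big(1+\frac{4\tau}{\theta}\langle|\dot u_i|\rangle\Big)\le CN\delta\Big(1+\frac\tau\theta\Big)\le\tau^{-10}.\tag{17}$$

Trajectories without such an event contribute at most $CT$ to (c), by (14). For the others, the potential energy is positive and initially at most $CN$. Energy conservation and the Cauchy–Schwarz inequality then bound their contribution by $C\tau^2\tau^{-5}\le T$.

For $N\ge\tau^{60}$ rare rearrangements may occur somewhere, and we must show that they do not reach a given particle $i$. We use a finite-speed coupling argument [16]. Introduce a reference Metropolis process that uses the full exponent of (2) and rejects steps out of $\Omega$. This process is stationary. Run it together with the true process, using the same initial state, attempt times, steps and uniform acceptance variables.

Except with probability $Ce^{2\tau-\tau^2}$, every particle $k$ makes at most $\tau^2+4\ln(1+r_{ik})$ attempts before time $\tau$. Assume this, and consider a particle $j$ with $r_{ij}\le\tau^{14}$. Every particle $k$ with $r_{jk}>\tau^3$ then stays at distance at least $r_{jk}/2$ from $j$ in both processes. Together these particles contribute at most $Ce^{-\tau^3/4}$ to its energy.

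Suppose that the processes agree on all particles with $r_{jk}\le\tau^3$, including $j$, and that $|u_j|\le\theta/2$. A step of $j$ then stays in $\Omega$, and its two acceptance probabilities differ by at most

$$\gamma=\frac CT\big(\delta+N^{-1}+e^{-\tau^3/4}\big)\le\frac{C\tau^{-60}}T.$$

Call an attempt of $j$ *bad* if, in the reference process, either $|u_j|>\theta/2$ or the acceptance variable is within $\gamma$ of the acceptance probability. By stationarity, the expected number of bad attempts up to time $\tau$ among particles with $r_{ij}\le\tau^{14}$ is at most $C\tau^{43}(\delta+\gamma)\le\tau^{-11}$.

If there are none, such a particle can first disagree only after another particle, with site within $\tau^3$ of its own, has done so. A disagreement at $i$ thus requires a chain of $n_1=\lfloor\tau^{11}\rfloor$ such links, with time-ordered attempts. The expected number of these chains is at most $\tau(C\tau^{10})^{n_1}/n_1!$, which is smaller than any power of $1/\tau$.

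Hence, except with probability $\tau^{-10}$, particle $i$ follows the reference process and stays within $\theta$ of its site. The reference process contributes at most $CT$ to (c). The exceptional event contributes at most $C\tau^2\tau^{-5}$, since the displacement is bounded by $\theta_0$ plus the number of attempts.

All these bounds are averages over the digits. Liouville's theorem and stationarity also hold at fixed digits, so the bound for (c) is the average of a quantity independent of $t$. By Markov's inequality, some single assignment satisfies both the escape bound and the bound for (c), each enlarged by a factor of three. This proves the theorem. ∎

We finally address crystallization and demixing. Let

$$\rho_\alpha(q)=\frac1N\sum_{j\text{ of type }\alpha}e^{iq\cdot(x_j+u_j)},$$

where $q\ne0$ is a wave vector of the box. This quantity is of order one at the Bragg vectors of a crystal, and at the smallest $q$ in a demixed sample. Orientational order is measured by $Q_{lm}$ with $l\ge1$. We define it as the average over $i$ of $\sum_j\psi_{ij}Y_{lm}/(1+\sum_j\psi_{ij})$. Here $Y_{lm}$ is evaluated on the current bond direction, and $\psi_{ij}\ge0$ is a smooth, compactly supported function of the bond length.

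**Corollary.** *For every density $n$ there are $\varepsilon,\Delta,T_0>0$ such that, for each $T\le T_0$, some potential (1) with finite $K$ has the following property. For arbitrarily large $N$, one choice of the species numbers, equimolar in the two types to within one particle, has at least $2^{N/3}$ thermal states satisfying (b) and (c). The sites of any two of these states differ by a distance of order $n^{-1/3}$ in at least $N/10$ places. For fixed $q_1$ and $l$, each state satisfies, for all $t\le e^{\Delta/T}$,*

$$\Big\langle\max_{0<|q|\le q_1}|\rho_\alpha(q,t)|\Big\rangle\le Cq_1\sqrt T+o(1),\qquad\langle|Q_{lm}(t)|\rangle\le C\sqrt T+o(1),\tag{18}$$

*where $o(1)\to0$ as $N\to\infty$.*

To prove this, take the saturated random sequential packing of space by spheres of diameter $a_0$ [17], with $a_0$ chosen to give density $n$. It is $(a_0,a_0)$-uniform. It is also a function of a Poisson process that commutes with Euclidean motions, so it is isotropic and mixing. Give each point an independent random type, unit vector and sign, and displace it by $\pm a_0/8$ along its vector. Isotropy and mixing are preserved.

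To obtain a periodic sample, cut out a large cube, and remove and resaturate its boundary layer before the displacements. Then change $o(N)$ types to equalize them, and rescale by $1+o(1)$ to fix the density. The result is $(a_0/2,2a_0)$-uniform, so case (ii) applies.

At $u=0$, $Q_{lm}\to0$ in probability by isotropy and the ergodic theorem. For $\rho_\alpha$, subtract the mean density, which does not contribute at $q\ne0$. Bound the Fourier integral by the sum of its absolute values over blocks of fixed size. Per unit volume, this bound is equicontinuous in $q$, so by the ergodic theorem it tends to its mean uniformly for $|q|\le q_1$. Mixing makes that mean vanish uniformly in $q$ as the blocks grow.

The displacements change $\rho_\alpha$ by at most $q_1N^{-1}\sum_j|u_j|$. They change $Q_{lm}$ by at most $CN^{-1}\sum_j|u_j|$, because its terms are bounded, are Lipschitz where the particles are caged, and each escaped particle affects boundedly many caged ones. Thus (c) gives (18).

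For the count, we can fix everything except the signs so that at least $2^{N-1}$ sign choices have $o(1)$ order parameters. A Hamming ball of radius $N/10$ contains at most $2^{0.47N}$ choices. Greedy selection therefore leaves $2^{N/2}$ choices that differ pairwise in at least $N/10$ signs. There are at most $(N+1)^K$ possible sets of species numbers, so for large $N$ at least $2^{N/3}$ of the states share one. ∎

In conclusion, repulsive Yukawa forces alone can sustain a Wigner glass at any density, including the very dilute regime that Ref. [2] could not reach. Its lifetime is at least Arrhenius, its configurational entropy is extensive, and under Monte Carlo dynamics both properties hold in the thermodynamic limit. Throughout that lifetime, the order parameters for crystallization and demixing remain of order $\sqrt T$ at most.

The result does not cover the strictly binary mixture, or amplitudes that are products of charges. The number of species is large and grows as a power of $\ln\tau$, and we have not evaluated the constants. The spread $\varepsilon_*$ used in the corollary is also large. For arbitrarily small spread, case (i) arrests any local minimum of the binary model, but that those minima are amorphous is known only from simulation. Whether an ordinary quench reaches the states constructed here, and whether (b) also holds for Newtonian dynamics, remain open.

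---

[1] H. M. Lindsay and P. M. Chaikin, J. Chem. Phys. **76**, 3774 (1982).

[2] E. Zaccarelli, S. Andreev, F. Sciortino and D. R. Reichman, Phys. Rev. Lett. **100**, 195701 (2008); arXiv:0711.3337.

[3] H. Kang, T. R. Kirkpatrick and D. Thirumalai, arXiv:1212.6284.

[4] Z. Huang, C. Lo, E. C. Oğuz and L. Xu, arXiv:2612.03127.

[5] J. Bosse and S. D. Wilke, Phys. Rev. Lett. **80**, 1260 (1998); A. Yazdi *et al.*, arXiv:1401.7269.

[6] T. Maimbourg, J. Kurchan and F. Zamponi, Phys. Rev. Lett. **116**, 015902 (2016).

[7] G. Zhang, F. H. Stillinger and S. Torquato, arXiv:1610.07399.

[8] C. Brito, E. Lerner and M. Wyart, arXiv:1801.03796; G. Kapteijns *et al.*, arXiv:1808.00018; V. F. Hagh *et al.*, arXiv:2105.10846.

[9] L. S. Shagolsem, D. Osmanović, O. Peleg and Y. Rabin, arXiv:1501.06143.

[10] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[11] R. Connelly and W. Whiteley, SIAM J. Discrete Math. **9**, 453 (1996).

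[12] M. Arroyo and M. Ortiz, Int. J. Numer. Methods Eng. **65**, 2167 (2006).

[13] F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] P. C. Martin, O. Parodi and P. S. Pershan, Phys. Rev. A **6**, 2401 (1972).

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[17] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).
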